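\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{\textbf{Regular components of small dimension\\ in spaces of maps to $\PP^1\times\PP^r$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We determine, up to an additive constant, the range in which curves of genus $g\geq2$ and bidegree $(k,d)$ in $Y=\PP^1\times\PP^r$ move in a generically smooth family of the expected dimension, once $k$ exceeds an explicit bound depending only on $r$. Throughout, $r\geq3$. The ground field is $\mathbb C$; by the Lefschetz principle the results hold over any algebraically closed field of characteristic zero.

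The stack $\mathcal M_g(Y,(k,d))$ of maps from smooth curves has expected dimension
$$\chi=2k+(r+1)d-(r-2)(g-1).$$
As in [Se] and [Fa], we call a component {\sl regular} when it is generically smooth of dimension $\chi$. With $\rho(g,r,d)=g-(r+1)(g-d+r)$, put
$$e=3g-3+\rho(g,r,d)+\min\{0,\rho(g,1,k)\}.$$
For $k\leq(g+2)/2$ we have $e=\chi-\dim\Aut(Y)=2g+2k-5+\rho(g,r,d)$. If also $\rho(g,r,d)<0$, this is the expected dimension of the intersection of the Brill-Noether loci $M^1_{g,k}$ and $M^r_{g,d}$. When $d<g$, a regular component can exist only if $e\geq0$ (see Section 2). Our main result is a converse up to a constant. Define $k_r$ by the table
$$\begin{array}{c|ccccc}
r&3&4&5\leq r\leq9&10\leq r\leq27&r\geq28\\ \hline
k_r&33&34&r+12&r+7&r+5
\end{array}$$

\begin{thm}
For each $r\geq4$ there is a constant $c_r$ such that, whenever
$$k\geq k_r\quad\mbox{and}\quad e\geq c_r,$$
the stack $\mathcal M_g(\PP^1\times\PP^r,(k,d))$ has a regular component whose general member projects to a nondegenerate embedding in $\PP^r$. For $r=3$ the same holds in every range $g\leq\mu d$, with a constant depending on $\mu$.
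\end{thm}

For $r=3$ some bound on $g$ in terms of $d$ is forced by Castelnuovo's inequality. We do not compute $c_r$. The next statement covers a smaller range of $\rho$, but it is explicit and allows smaller $k$.

\begin{thm}
If $k\geq r+3$ and
$$0<-\rho(g,r,d)\leq\frac r{r+2}\,(g-r-1),$$
then $\mathcal M_g(\PP^1\times\PP^r,(k,d))$ has a regular component whose general member maps birationally onto a nondegenerate curve in $\PP^r$.
\end{thm}

We also prove restrictions on the existence of regular components.

\begin{thm}
{\rm(1)} If $k\geq r+2$ and $\mathcal M_g(\PP^1\times\PP^r,(k,d))$ has a regular component, then
$$-\rho(g,r,d)\leq\frac{r(k-r-2)}{k-1}\,g+2kr(r+1).$$
For $k<r+2$ the bound for $k=r+2$ applies.

{\rm(2)} Let $r\in\{3,5\}$ and $k<k_r$. For each $c$, only finitely many pairs $(g,d)$ with $e\leq c$ admit a regular component. For $k=k_r$ this remains true with $c=80$ if $r=3$, and with $c=46$ if $r=5$.
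\end{thm}

Thus Theorem 1 fails for every $k\leq r+4$, and {\sl the bound $k_r$ is optimal for $r=3$, $r=5$ and all $r\geq28$}. For $r=3,5$ the constant in Theorem 1 cannot be taken to be zero. In Theorem 2 the bound $k\geq r+3$ is optimal for every $r$, and so is the coefficient $r/(r+2)$ when $k=r+3$.

The closest earlier result is due to Farkas [Fa], who constructed a regular component when
$$\rho(g,r,d)<0\quad\mbox{and}\quad(2-\rho(g,r,d))r+2\leq k\leq(g+2)/2.$$
This range is contained in that of Theorem 2. For fixed $k$ it allows only boundedly many values of $\rho$, whereas Theorem 1 reaches $\rho=-2g+O(1)$. More is known about curves in $\PP^r$ with no pencil prescribed. Regular components were constructed by Sernesi [Se], by Pareschi [Pa] for $r=3$ and $g$ up to the order $d^{3/2}$, and by Lopez [Lo] down to $\rho=-(2-\frac6{r+3})g+O(1)$. Pflueger [Pf] found components of the expected dimension in the space of linear series for $\rho\geq-C_rg+O(g^{5/6})$, where $C_r\to3$ as $r\to\infty$. These authors also control the number of moduli, which neither [Fa] nor this paper does. The Brill-Noether theory of [JR] and [La] concerns general $k$-gonal curves. A regular component of nondegenerate maps with $\rho<0$ is too small to dominate the Hurwitz space.

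Our proof regards a curve in $Y$ as a rational curve in the Hilbert scheme of $k$ points in $\PP^r$. For $33$ points in $\PP^3$ and for $17$ points in $\PP^5$, the principal component is birational to a family of Jacobians. Multiplication maps then produce free rational curves of large degree and bounded anticanonical degree, and Gale duality carries them to the other values of $r$. This is done in Section 3. In Section 4 we combine these curves with \'etale covers of a fixed curve to obtain a result uniform in $k$. Theorem 3 is proved in Section 5.

\section{Normal sheaves of maps and smoothings of nodal curves}

By a {\sl map of type $(g,k,d)$} we mean $f=(f_1,f_2):C\to Y$, where $C$ is a smooth projective curve, possibly disconnected, $g=1-\chi(\OO_C)$, the map $f_1$ is finite of degree $k$, and $L=f_2^*\OO(1)$ has degree $d>0$. Its normal sheaf is $N_f=f^*T_Y/T_C$, and $\chi(N_f)=\chi$. We call $f$ {\sl regular} if $H^1(N_f)=0$. The tangent and obstruction spaces at $f$ are $H^0(N_f)$ and $H^1(N_f)$. So a regular component exists if and only if there is a regular map with connected source.

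Let $f$ be such a map, with $d<g$. Then $f_2$ is nondegenerate, since otherwise the special line bundle $L$ would be a quotient of $N_f$. Hence $H^0(T_Y)$ injects into $H^0(N_f)$ and $H^0(T_{\PP^r})$ injects into $H^0(N_{f_2})$. As $N_{f_2}$ is a quotient of $N_f$, both sheaves have $H^1=0$, and Riemann-Roch gives $e\geq0$.

We call a curve {\sl vertical} if it lies in a fibre of $Y\to\PP^1$, and we call $\PP^1\times\{z\}$ a {\sl horizontal line}. Let $X$ be an abstract nodal curve obtained by attaching smooth rational curves $E\subseteq Y$ to $C$ along finite sets $\Delta_E$, so that $X\to Y$ is unramified at the nodes. We use the following description of its normal sheaf $N$ (see [HH] and [GHS, Section 2]). The sheaf $N'=N|_C$ is obtained from $N_f$ by allowing a simple pole at each node in the direction of the other branch, and likewise for $N|_E$. A section of $N$ smooths a node to first order exactly when it has a pole there. Obstructions lie in $H^1(N)$.

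In all our constructions
\begin{equation}\label{eq:E}
H^1(N|_E(-\Delta_E))=0\quad\mbox{for every }E.
\end{equation}
Then $H^0(N)\to H^0(N')$ is onto and $H^1(N)=H^1(N')$. Let $N'_p\subseteq N'$ be the subsheaf of sections with no pole at the node $p$. If $H^1(N'_p)=0$ for every $p$, it follows that $X$ can be smoothed to a regular map, in a family with smooth total space. This condition is automatic when $f$ is regular. If $f$ is unramified, so is the smoothing.

\begin{prop}\label{moves}
Let $f$ be regular of type $(g,k,d)$. Attaching one of the following curves and smoothing gives a regular map of the type indicated:
\begin{itemize}
\item[\rm(a)] a vertical line at one point: $(g,k,d+1)$;
\item[\rm(b)] a vertical line at two points: $(g+1,k,d+1)$;
\item[\rm(c)] a vertical rational normal curve at $j\leq r+3$ points: $(g+j-1,k,d+r)$;
\item[\rm(d)] a horizontal line at a point where $f_2$ is unramified: $(g,k+1,d)$.
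\end{itemize}
In {\rm(a)--(c)} the points lie in an unramified fibre of $f_1$ and have distinct images.
\end{prop}

\begin{proof}
We check (\ref{eq:E}). In (a)--(c) the branches of $C$ are transverse to the fibre $\PP^r$, so there is an exact sequence
$$0\to N_{E/\PP^r}\to N|_E\to\OO_E(\Delta_E)\to0.$$
The first term is $\OO(1)^{r-1}$ for a line and $\OO(r+2)^{r-1}$ for a rational normal curve. In (d) we have $N|_E=\OO(1)\oplus\OO^{r-1}$.
\end{proof}

The next two statements use the method of Graber, Harris and Starr [GHS] for killing obstructions.

\begin{prop}\label{kill}
Let $f$ be a map of type $(g,k,d)$.

{\rm(1)} The union of $C$ with $2h^1(N_f)$ suitable vertical lines smooths to a regular map.

{\rm(2)} If $f$ is regular, the union of $C$ with $2rk$ suitable vertical lines is a limit of maps $f'$ of type $(g,k,d+2rk)$ which send a fibre of $f'_1$ to $k$ general points of $\PP^r$.
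\end{prop}

\begin{proof}
Let $D$ be a divisor on $C$. A nonzero element of $H^1(N_f(-D))^\vee$ is a homomorphism $N_f(-D)\to K_C$. Vertical directions span $N_f$ at a general point, so it is nonzero on one of them. Allowing a pole in that direction lowers $h^1$ by one. Thus $h^1(N_f(-D))$ suitable lines kill this group.

For (1), take $D=0$ and attach two disjoint collections of lines, each killing $H^1$. Then every $H^1(N'_p)$ vanishes. For (2), let $D$ be a general fibre of $f_1$, so that $h^1(N_f(-D))\leq rk$. By semicontinuity $H^1(N_{f'}(-D'))=0$ for a general fibre $D'$ of the smoothing. Hence $H^0(N_{f'})$ surjects onto $N_{f'}|_{D'}=\bigoplus_{p\in D'}T_{f'_2(p)}\PP^r$, and a general deformation moves $D'$ to a general $k$-tuple.
\end{proof}

\begin{prop}\label{embed}
Let $f$ be regular and unramified of type $(g,k,d)$, with connected source. For each $j\geq6r$ there is a regular map of type $(g,k,d+j)$, with connected source, whose projection to $\PP^r$ is a nondegenerate embedding.
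\end{prop}

\begin{proof}
Attach $j$ general vertical lines. For $D\in\operatorname{Sym}^2C$ we have $h^1(N_f(-D))\leq2r$. Each group of $2r$ general lines therefore removes a prescribed point from each component of the closed set $\{D:H^1(N'(-D))\neq0\}$. After three groups this set is empty.

Take a smoothing with smooth total space, and contract the lines to get a smooth family with central fibre $C$. A relative divisor of degree $2$ on that family pulls back to a line bundle which is trivial on the lines. By (\ref{eq:E}), semicontinuity and properness of the relative symmetric square, the smoothed map $f'$ has $H^1(N_{f'}(-D))=0$ for every effective $D$ of degree $2$.

Over a neighbourhood of $f'$, evaluation at two distinct points is then a smooth map to $Y\times Y$, and taking the tangent direction at one point is a smooth map to $\PP(T_Y)$. Having the same image in $\PP^r$, and having a horizontal tangent, are conditions of codimension $r\geq3$. So a general deformation embeds in $\PP^r$. It is nondegenerate because the attached lines span $\PP^r$.
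\end{proof}

\section{Rational curves on Hilbert schemes of points}

A map $u$ from $\PP^1$ to a smooth variety is {\sl free} if the pull-back of the tangent bundle is globally generated. We use three standard facts [Ko, II.3 and II.7]. A general member of a covering family is free. A general deformation of a free curve avoids a given subset of codimension $2$. A sum of classes of free curves is the class of a free curve, as one sees by moving them through a common point and smoothing.

Let $n,m\geq4$ and $k=n+m$. Let $U'\subseteq\operatorname{Hilb}^k(\PP^{n-1})$ be the smooth irreducible open set of schemes supported at $k-1$ or more points. Let $U=U_{n,m}\subseteq U'$ consist of those $Z$ for which no subscheme of length $k-2$ lies in a hyperplane. Its complement in $U'$ has codimension at least $2$. Using the tautological bundles with fibres $H^0(\OO_Z)$ and $H^0(\OO_Z(1))$, put
$$\delta=-c_1(\OO^{[k]}),\qquad H=c_1(\OO(1)^{[k]})+\delta,\qquad
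\Q=\OO(1)^{[k]}/\bigl(H^0(\OO_{\PP^{n-1}}(1))\otimes\OO_U\bigr).$$
The bundle $\Q$ has rank $m$ and $c_1(\Q)=H-\delta$.

The reduced schemes form a free $S_k$-quotient of an open subset of $(\PP^{n-1})^k$ whose complement has codimension at least $2$. The nonreduced schemes form an irreducible divisor of class $2\delta$. Hence $U$ has only constant regular functions, and $H$ and $\delta$ generate $\Pic(U)$.

A map $u:\PP^1\to U'$ defines a curve $f:C_u\hookrightarrow\PP^1\times\PP^{n-1}$, with $u^*T_{U'}=f_{1*}N_f$. The universal subscheme over $U'$ is smooth. So for a general deformation of a free curve, $C_u$ is smooth and
\begin{equation}\label{eq:type}
f\mbox{ is regular of type }(\delta\cdot u-k+1,\ k,\ H\cdot u).
\end{equation}

We need two families of free curves in $U$. The first is obtained by moving one point along a general line and fixing $k-1$ general points. Its class $\ell$ has $H\cdot\ell=1$ and $\delta\cdot\ell=0$. The second, denoted $\mathcal R$, consists of the $v:\PP^1\to U$ for which $C_v$ is a smooth rational curve of bidegree $(k,2k)$. A general rational curve of this bidegree gives a free curve in $U'$, so $\mathcal R$ is nonempty. One specifies $v$ by choosing the map $C_v=\PP^1\to\PP^1$ and then $n$ forms of degree $2k$, whose values at $2k$ distinct points are arbitrary. Consequently, for general $Z_0,Z_1\in U$,
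\begin{equation}\label{eq:irr}
\{v\in\mathcal R:v(0)=Z_0,\ v(\infty)=Z_1\}\mbox{ is nonempty and irreducible.}
\end{equation}
Since $\delta\cdot v=k-1$, we get $\Pic(U)=\mathbb ZH\oplus\mathbb Z\delta$. Riemann-Roch for $N_f$ gives
$$K=K_U=-nH+(n-3)\delta.$$

Let $\alpha$ be the numerical curve class with $H\cdot\alpha=n-3$ and $\delta\cdot\alpha=n$, so that $K\cdot\alpha=0$. For a class $\beta$, write $\mu_\beta(\F)=c_1(\F)\cdot\beta/\rk\F$. We say that $\Q$ is {\sl $\beta$-semistable} if $\mu_\beta(\F)\leq\mu_\beta(\Q)$ for all nonzero $\F\subseteq\Q$.

\medskip
\noindent\textbf{Definition.} The pair $(n,m)$ is {\sl good} if
\begin{itemize}
\item[(i)] there is a constant $c$ such that for each $t\geq0$ some free curve $u$ in $U_{n,m}$ has $-K\cdot u\leq c$ and $|\delta\cdot u-t|\leq c$;
\item[(ii)] $\Q$ is $\alpha$-semistable.
\end{itemize}
Under (i), $\alpha$ is a limit of positive multiples of free classes. It is then nonnegative on effective divisors, and (ii) need only be tested on saturated subsheaves.

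The points of a reduced scheme $Z=\{z_1,\ldots,z_k\}$ define lines $q_1,\ldots,q_k$ which span $\Q_Z$ and are permuted transitively by monodromy. Therefore, as in Stapleton's work on tautological bundles [St],
\begin{equation}\label{eq:mono}
\mbox{if }\F\subseteq\Q\mbox{ has rank}<m,\mbox{ then }\F_Z\mbox{ contains no }q_i\mbox{ for general }Z.
\end{equation}
On a curve of class $\ell$ moving $z_i$, the bundle $\Q$ is $\OO(1)\oplus\OO^{m-1}$, and the first summand is $q_i$. By (\ref{eq:mono}), $\Q$ is $\ell$-semistable.

\begin{prop}\label{add}
If $(n,m)$ is good, so is $(n,m+1)$.
\end{prop}

\begin{proof}
Adding a general fixed point $z$ maps $\{Z\in U_{n,m}:z\notin Z\}$, whose complement has codimension $n-1$, into $U_{n,m+1}$. This preserves $H$, $\delta$ and freeness, and so gives (i).

The bundle $\Q'$ on $U_{n,m+1}$ pulls back to an extension $0\to\OO\to\Q'\to\Q\to0$, where $\OO$ is the line belonging to $z$. Let $\F\subsetneq\Q'$ be nonzero and saturated. For general $z$ its pull-back is a subbundle outside codimension $2$, and it injects into $\Q$ by (\ref{eq:mono}). Thus $\mu_\alpha(\F)\leq-3/m<-3/(m+1)=\mu_\alpha(\Q')$.
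\end{proof}

\begin{prop}\label{gale}
If $(n,m)$ is good, so is $(m,n)$.
\end{prop}

\begin{proof}
Let $u$ be one of the curves in (i). We first change its class by a bounded amount so that $\Q$ restricts to a sum of line bundles of equal degree. We then apply Gale duality.

\smallskip
\noindent{\sl Step 1: connected fibres.} Move $u$ through a general point $Z_0$. Attach the curves $v\in\mathcal R$ with $v(0)=Z_0$, and mark the point $\infty$ of $v$. This gives an irreducible family $\mathcal D$ of one-pointed stable maps $(w,x)$ of genus zero with $H^1(w^*T_U(-x))=0$. The stack of all such pointed maps is smooth over $U$ by evaluation. Let $\mathcal N$ be its irreducible component containing $\mathcal D$.

By (\ref{eq:irr}), $\mathcal D$ singles out one connected component of the general fibre of $\mathcal N\to U$. Monodromy fixes this component and permutes all components transitively. So the general fibre is irreducible. (This is a familiar device in the work of Koll\'ar and of de Jong and Starr.) Passing to smooth domains, we obtain an irreducible open set $S\subseteq\operatorname{Hom}(\PP^1,U)$ of free curves of class $[u]+[v]$ such that $\operatorname{ev}:S\times\PP^1\to U$ has irreducible general fibre.

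\smallskip
\noindent{\sl Step 2: bounded gaps.} We use the Grauert-M\"ulich argument, in the form given by Patel, Riedl and Tseng [PRT, Section 3]. Shrink $S$ so that $w^*\Q=\bigoplus\OO(a_i)$, with $a_1\geq\cdots\geq a_m$, for all $w\in S$. Suppose that $a_j\geq a_{j+1}+2$. The first $j$ summands define a subbundle $F\subseteq\operatorname{ev}^*\Q$.

On $\{w\}\times\PP^1$, the relative tangent bundle of $\operatorname{ev}$ is an extension of $T_{\PP^1}$ by the kernel of $H^0(w^*T_U)\otimes\OO\to w^*T_U$. This kernel is a sum of copies of $\OO(-1)$. All summands of $\mathcal Hom(F,\operatorname{ev}^*\Q/F)$ have degree at most $-2$. So the derivative of $F$ along the fibres of $\operatorname{ev}$ is zero, and by Step 1, $F$ descends generically to a saturated subsheaf $\F\subseteq\Q$. A general $w$ avoids the locus where $\F$ is not a subbundle, hence $\mu_w(\F)>\mu_w(\Q)$. But
$$n[w]=(\delta\cdot w)\,\alpha+(-K\cdot w)\,\ell$$
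with nonnegative coefficients, and $\Q$ is semistable for both $\alpha$ and $\ell$. This contradiction shows that all gaps are at most $1$. Thus $\sum(a_1-a_i)\leq\binom m2$.

\smallskip
\noindent{\sl Step 3: equal degrees.} Put $b=-a_1$, so that $H^0(w^*\Q(b-1))=0$. Suppose that $w^*\Q\neq\OO(-b)^m$. At a general point $Z$ of $w$, the space $H^0(w^*\Q(b))$ injects onto a proper subspace of $\Q_Z$. Choose $q_i$ outside that subspace, and attach at $Z$ a curve of class $\ell$ moving $z_i$.

Twist $\Q$ by the line bundle of degree $b$ on $w$ and $-1$ on the new component. On that component the twist is $\OO\oplus\OO(-1)^{m-1}$, and its sections take values in $q_i$ at the node. So the twist has no global sections. A general smoothing $w'$ is free, satisfies $H^0(w'^*\Q(b-1))=0$, and has $\deg w'^*\Q=\deg w^*\Q+1$. After at most $\binom m2$ steps we reach a free curve, again called $w$, with $w^*\Q=\OO(-b)^m$. We may assume that $C=C_w$ is smooth.

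\smallskip
\noindent{\sl Step 4: Gale duality} (see [EP] for the transform of a finite Gorenstein scheme). Put
$$L'=\omega_{C/\PP^1}\otimes L^{-1}\otimes f_1^*\OO(-b).$$
Duality for the finite map $f_1$ turns the first of the following sequences into the second:
$$0\to\OO^n\to f_{1*}L\to\OO(-b)^m\to0,\qquad
0\to\OO^m\to f_{1*}L'\to\OO(-b)^n\to0.$$
On each fibre $Z$ of $f_1$, the resulting subspaces $V\subseteq H^0(L|_Z)$ and $V'\subseteq H^0(L'|_Z)$ are the annihilators of each other. So $V'$ surjects onto the sections over a subscheme of length $2$ exactly when no nonzero element of $V$ vanishes on the residual subscheme of length $k-2$. The same holds with $V$ and $V'$ exchanged. Therefore $L'$ defines a curve $w^\dagger:\PP^1\to U_{m,n}$. It satisfies
$$\delta\cdot w^\dagger=\delta\cdot w,\qquad -K\cdot w^\dagger=3\,\delta\cdot w-bmn=-K\cdot w.$$

The Gale transform of a general configuration is general. As $w$ and the basis of $\OO^m$ vary, the curves $w^\dagger$ thus cover a dense subset of $U_{m,n}$, and a general one is free. This proves (i) for $(m,n)$. The bundle $\Q$ of $U_{m,n}$ restricts to $\OO(-b)^n$ on these free curves, so it is semistable for their classes. Letting $t\to\infty$ gives (ii).
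\end{proof}

It remains to find good pairs to start from. We use a Jacobian fibration analogous to Beauville's description of the Hilbert scheme of points on a K3 surface [Be]. One vanishing statement is needed first.

\begin{prop}\label{van}
Let $M$ be the kernel of $H^0(\OO_{\PP^3}(3))\otimes\OO\to\OO_{\PP^3}(3)$. If $\Gamma$ is a general complete intersection of two quartics and $P\in\Pic^{35}(\Gamma)$ is general, then $H^1(M|_\Gamma\otimes P)=0$.
\end{prop}

\begin{proof}
Take eight general planes $A,B,C,D,1,2,3,4$. The unions of the first four and of the last four meet in a nodal curve $\Gamma_0$ made of sixteen lines, which correspond to the edges of the graph $K_{4,4}$. The paths
$$A1D3C4B,\qquad B3A4D2C,\qquad C1B2A$$
partition the edges. They divide $\Gamma_0$ into chains $T_1,T_2,T_3$ of $6$, $6$ and $4$ lines. Choose a line bundle $P$ whose restriction to $T_i$ is $\OO_{T_i}(T_i\cap\bigcup_{j<i}T_j)$. It has a filtration with quotients $\OO_{T_i}$, so $\chi(P)=3$ and $\deg P=35$. By semicontinuity it suffices to show that $H^1(M|_{T_i})=0$, that is, that cubics surject onto $H^0(\OO_{T_i}(3))$.

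Consider the chain $T$ of lines $l_i=\Pi_{i-1}\cap\Pi_i$, where $\Pi_0,\ldots,\Pi_6$ are general planes. A cubic containing $T$ vanishes on $l_1\cup l_2\subseteq\Pi_1$, and at the three further noncollinear points where $l_4,l_5,l_6$ meet $\Pi_1$. So it contains $\Pi_1$. The residual quadric contains $l_3\cup l_4$ and $l_6\cap\Pi_3$, hence contains $\Pi_3$. The remaining plane is $\Pi_5$. Thus restriction to $T$ has rank $19=h^0(\OO_T(3))$. Surjectivity for subchains follows.
\end{proof}

\begin{prop}\label{seeds}
The pairs $(4,29)$ and $(6,11)$ are good.
\end{prop}

\begin{proof}
Let $(n,a)=(4,4)$ or $(6,2)$, so that $k=33$ or $17$ and $a=n/(n-3)$. A complete intersection curve $\Gamma\subseteq\PP^{n-1}$ of $n-2$ hypersurfaces of degree $a$ has degree $16$, genus $k$ and $\omega_\Gamma=\OO_\Gamma(a)$. The integral ones form an open set $\mathcal B$ in the Grassmannian $\operatorname{Gr}(n-2,k+n-2)$, which has dimension $k(n-2)$.

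The complement of $\mathcal B$ has codimension at least $2$. Indeed, $n-3$ very general hypersurfaces of degree $a$ cut out a K3 surface with Picard group $\mathbb Z\OO(1)$. On it, the nonintegral members of $|\OO(a)|=\PP^k$ form a set of dimension $22$, respectively $10$. So $\mathcal B$ contains a line, while a divisor in a Grassmannian meets every line.

Let $J\to\mathcal B$ be the relative Picard scheme of line bundles of degree $k$. It is smooth with irreducible fibres, and $\dim J=k(n-1)$. Let $J^\circ$ be the open set of pairs $(\Gamma,\xi)$ such that $h^0(\xi)=1$ and the divisor $Z\in|\xi|$ lies in $U$. It meets every fibre. In a fibre with $\Gamma$ smooth, its complement has codimension at least $2$: the locus $W^1_k(\Gamma)$ and the divisors supported at $k-2$ or fewer points have dimension $k-2$, and the divisors with a subscheme of length $k-2$ in a hyperplane have dimension at most $n+1$. Hence $J\setminus J^\circ$ has codimension at least $2$.

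For $(\Gamma,\OO(Z))\in J^\circ$ we have $H^0(\omega_\Gamma(-Z))=0$, so $\Gamma$ is cut out by the forms of degree $a$ vanishing on $Z$. The map $J^\circ\to U$ is therefore injective. Both varieties are smooth of the same dimension, so it is an open immersion.

The group $\Pic(J^\circ)=\Pic(J)$ has rank at least $2$. Indeed, $H$ is numerically nontrivial on a general fibre. The pull-back of the Pl\"ucker bundle is trivial on fibres, and it is not torsion, because it has nonproportional sections while $J$ has only constant regular functions. So the surjection $\mathbb Z^2=\Pic(U)\to\Pic(J^\circ)$ is an isomorphism. As no nonzero effective divisor on $U$ is principal, $U\setminus J^\circ$ has codimension at least $2$.

\smallskip
\noindent{\sl Proof of {\rm(i)}.} For $j\in\mathbb Z$ consider the commuting \'etale maps
$$\phi_j:J\to J,\qquad\xi\mapsto\xi^{1+16j}\otimes\OO_\Gamma(-kj).$$
They preserve $K$ and act by $(1+16j)^2$ on the N\'eron-Severi group of a general fibre. The kernel of restriction from $\Pic(J)_{\mathbb Q}$ to that group is spanned by $K$. So there is a class $\Theta\in\delta+\mathbb QK$ with $\phi_j^*\Theta=(1+16j)^2\Theta$ for all $j$.

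Since $\ell$ and the class of $\mathcal R$ are independent, there is a free curve $u$ in $J^\circ$ with $\theta=\Theta\cdot u\neq0$. The curve $\phi_j\circ u$ is free because $\phi_j$ is \'etale. A general deformation $u_j$ of it lies in $J^\circ\subseteq U$, and
$$K\cdot u_j=K\cdot u,\qquad\delta\cdot u_j=(1+16j)^2\theta+c_0,$$
with $c_0$ independent of $j$. As $\delta\cdot u_j\geq0$, we have $\theta>0$. The free class $\sum_{i=1}^4([u_{j_i}]+[u_{-j_i}])$ has fixed $K$-degree, and its $\delta$-degree is $512\,\theta\sum j_i^2+8(\theta+c_0)$. Lagrange's four square theorem gives (i).

\smallskip
\noindent{\sl Proof of {\rm(ii)}.} We restrict to Abel curves, as Ein and Lazarsfeld do for Picard bundles [EL]. For general $\Gamma$ and general $A\in\Pic^{k+1}(\Gamma)$, let $\iota:\Gamma\to J^\circ$ be the map $p\mapsto A(-p)$. These curves cover a dense subset of $U$, and a general one avoids any given subset of codimension $2$. The corresponding divisor on $\Gamma\times\Gamma$ lies in $|A\boxtimes A(-\Delta)|$. So $H\cdot\iota=16k$, while $K\cdot\iota=0$, and $[\iota]$ is a positive multiple of $\alpha$.

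It follows that $\Q$ has a maximal destabilizing subsheaf $\F$ with respect to $\alpha$. By uniqueness it is $SL_n$-invariant. Write $s=\rk\F$, $c_1(\F)=xH+y\delta$ and $\epsilon=x+ay$. Then $\deg\iota^*\F=16k\epsilon$, and we must show that $\epsilon/s\leq(1-a)/m$.

Let $M$ be the kernel of evaluation for $\OO_\Gamma(a-1)$. Take cohomology in
$$0\to\OO_\Gamma(1)(-Z)\to H^0(\OO_\Gamma(a-1))^\vee\otimes\omega_\Gamma(-Z)\to M^\vee\otimes\omega_\Gamma(-Z)\to0.$$
Since $H^0(\omega_\Gamma(-Z))=0$ and $H^1(\omega_\Gamma(-Z))=H^1(\omega_\Gamma)$, we get an identification, compatible with families,
$$H^0(M^\vee\otimes\omega_\Gamma(-Z))=\ker\{H^1(\OO_\Gamma(1)(-Z))\to H^1(\OO_\Gamma(1))\}=\Q_Z.$$
Restriction to the diagonal of $\Gamma\times\Gamma$ now gives an exact sequence
$$0\to H^0(M^\vee\otimes\omega_\Gamma\otimes A^{-1})\otimes A^{-1}\to\iota^*\Q\to M^\vee\otimes A^{-2},$$
whose last map, over $p$, evaluates sections at $p$. Let $j$ be the rank of the image of $\iota^*\F$. As $M^\vee$ is globally generated, its subsheaves have degree at most $\deg M^\vee=16(a-1)$. Hence
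\begin{equation}\label{eq:deg}
16k\epsilon\leq16(a-1)-(k+1)(s+j).
\end{equation}
For $n=6$ this gives $\epsilon\leq-1=1-a$, as required.

Let $n=4$. The number $j$ is the rank of evaluation of $\F_Z$ at a general point of $\Gamma$. By Proposition \ref{van} and Serre duality, $H^0(M^\vee\otimes\omega_\Gamma(-Z-p-q))=0$ for general $Z,p,q$. So $s\leq2j$. Next, the centre of $SL_4$ acts on $\Q$ by a character $\zeta$ of order $4$, on $H$ by $\zeta^{33}=\zeta$, and trivially on $\delta$. A line bundle on $U$ has at most one $SL_4$-linearization. Considering $\det\F$, we find $s\equiv x\equiv\epsilon\pmod4$.

Inequality (\ref{eq:deg}) reads $528\,\epsilon\leq48-34(s+j)$, so $\epsilon<0$. If $\epsilon=-1$, then $s+j\leq16$, so $s\leq10$, and the congruence gives $s\leq7$. If $\epsilon=-2$, then $s+j\leq32$, so $s\leq21$, and the congruence gives $s\leq18$. In these two cases, and trivially when $\epsilon\leq-3$, we have $\epsilon/s\leq-3/29$.
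\end{proof}

\section{Construction of regular components of $\mathcal M_g(\PP^1\times\PP^r,(k,d))$}

In this section the terms $O(1)$ depend only on $r$, and also on $\mu$ if $r=3$. The results of Section 3 settle the case of a pencil of fixed degree.

\begin{prop}\label{fixed}
For each $g\geq0$ there is a regular unramified map with connected source, of type $(g,k_r,d)$, with $(r+1)d\leq(r-2)g+O(1)$.
\end{prop}

\begin{proof}
By Propositions \ref{add} and \ref{gale}, a good pair stays good if we exchange its entries or increase either of them. By Proposition \ref{seeds}, every pair which is entrywise at least one of $(4,29)$, $(6,11)$, $(11,6)$, $(29,4)$ is good. This includes $(r+1,k_r-r-1)$.

For large $g$, condition (i) and (\ref{eq:type}) give a regular embedding of type $(g',k_r,d')$ with $g-O(1)\leq g'\leq g-k_r$ and $(r+1)d'\leq(r-2)g'+O(1)$. Its source has at most $k_r$ components. Apply Proposition \ref{moves}(b) $g-g'$ times, using the first applications to connect them. For the finitely many remaining $g$, start instead from a rational curve of bidegree $(k_r,1)$.
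\end{proof}

When $k$ grows with $g$ we need a second supply of curves. We say that a vector bundle $N$ on a smooth connected curve {\sl has a theta divisor} if $H^0(N\otimes\eta)=H^1(N\otimes\eta)=0$ for some line bundle $\eta$. The same then holds for a general $\eta$ of that degree. Every line bundle has this property, and it passes to extensions of bundles of the same slope.

It also passes to pull-backs by a cyclic cover $\psi$ given by $y^5=F$, where $F\in H^0(P^5)$ has a nonempty reduced divisor. Indeed, split that divisor as $B_0+\cdots+B_4$, with $\deg B_j=\deg P$, and let $R_j$ be the reduced preimage of $B_j$. Then
$$\psi_*\OO\Bigl(\sum_j jR_j\Bigr)=\bigoplus_{i=0}^4P^{-i}\Bigl(\sum_{j\geq5-i}B_j\Bigr)$$
is a sum of line bundles of degree zero. By the projection formula, $\psi^*(N\otimes\eta)(\sum jR_j)$ has no cohomology for general $\eta$ of the appropriate degree.

We shall use the theorem of Atanasov, Larson and Yang [ALY]. It states that the normal bundle of a general nonspecial curve of degree $d\geq g+r$ and genus $g$ in $\PP^r$ satisfies interpolation, unless $(d,g,r)$ is $(5,2,3)$, $(6,2,4)$ or $(7,2,5)$. In particular, for a general effective divisor $D$ of any degree, $H^0(N(-D))=0$ or $H^1(N(-D))=0$. When the slope of $N$ is an integer, $N$ therefore has a theta divisor.

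\begin{prop}\label{covers}
Let $\tau=1$ if $r\geq4$, and let $\tau=b/(b+2)$, for any integer $b\geq4$, if $r=3$. There are unramified maps $f^t$, for $t\geq1$, with connected sources and of types $(g_t,k(t),d_t)$, such that $h^1(N_{f^t})$ is bounded and
$$g_t-1=t(g_1-1)>0,\qquad 2k(t)=\tau(g_t-1),\qquad\chi(N_{f^t})=0.$$
\end{prop}

\begin{proof}
It suffices to construct $f=f^1:C\to Y$ so that $N_f$ has a theta divisor. Indeed, $\Sigma=\{\eta:H^1(N_f\otimes\eta)\neq0\}$ is then a proper closed subset of $\Pic^0(C)$. Choose a torsion point outside $\Sigma$ and a subgroup $S^1\subseteq\Pic^0(C)$ through it. This circle is real analytic, so it meets $\Sigma$ in a finite set. Let $f^t$ be the composition of $f$ with the connected \'etale cover defined by a point $\eta\in S^1$ of order $t$. Then
$$h^1(N_{f^t})=\sum_{i=0}^{t-1}h^1(N_f\otimes\eta^i)\leq\sum_{\xi\in S^1\cap\Sigma}h^1(N_f\otimes\xi).$$

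Let $r=3$ and $a=2b+4$. Let $\Gamma$ be a smooth complete intersection of two surfaces of degree $a$. Let $f_2:C\to\Gamma$ be the double cover $y^2=F$, where $F$ is a general octic. Then $K_C=L^{2a}$, so $g-1=ad$. The system $|L^b|$ contains the products of $y$ with forms of degree $b-4$. So a general pencil in it gives a map $f_1$ of degree $bd$ which is unramified where $f_2$ ramifies. Thus $f$ is unramified and $\chi(N_f)=0$. The bundle $N_f$ surjects onto $f_2^*N_\Gamma=L^a\oplus L^a$. It is therefore a successive extension of three line bundles of degree $g-1$, and it has a theta divisor.

Let $r\geq4$ and $h=\lfloor r/2\rfloor$, and fix a large even integer $p$. Choose an unramified map $\varphi_0:C_0\to\PP^h$ of degree $(r-3)p$ from a curve of genus
$$\gamma=1+(2h-r+1)p\in\{1,p+1\}.$$
For $h=2$ take the normalization of an irreducible nodal plane curve, and for $h\geq3$ take a general nonspecial curve. The slope of $N_{\varphi_0}$ is $(r+1)p$. It has a theta divisor, being a line bundle for $h=2$, and by [ALY] for $h\geq3$.

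Let $D$ be an effective divisor of degree $(r-4)p$ on $C_0$, with equation $\sigma$. Put $L=\varphi_0^*\OO(1)$ and $P=L(-D)$, so that $\deg P=p$ and $P^5$ is very ample. Choose $F_1,\ldots,F_{r-h}\in H^0(P^5)$ with reduced divisors, disjoint from each other and from $D$. Suppressing pull-backs, define $C_i\to C_{i-1}$ by $y_i^5=F_i$, and put
$$\varphi_i=(\varphi_{i-1}:\sigma y_i):C_i\to\PP^{h+i}.$$
This map is unramified, since $\sigma y_i$ vanishes simply at the ramification points of $C_i\to C_{i-1}$. Linear projection gives a surjection of normal bundles, whose kernel we identify by taking determinants:
$$0\to L\otimes P^4\to N_{\varphi_i}\to N_{\varphi_{i-1}}\to0.$$
On $C_0$ the line bundle $L\otimes P^4$ has degree $(r+1)p$. By induction, $N_{\varphi_i}$ has slope $5^i(r+1)p$ and has a theta divisor.

Take $C=C_{r-h}$ and $f_2=\varphi_{r-h}$. By the Hurwitz formula,
$$g-1=5^{r-h}\bigl(\gamma-1+2(r-h)p\bigr)=5^{r-h}(r+1)p.$$
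Let $f_1$ be induced by a map $C_0\to\PP^1$ of degree $(r+1)p/2\geq2\gamma$. Then $2k=g-1$. In the sequence $0\to f_1^*T_{\PP^1}\to N_f\to N_{f_2}\to0$, both outer terms have slope $g-1$ and have theta divisors. So the same holds for $N_f$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Fix $\tau$ as in Proposition \ref{covers}, with $(1-\tau)\mu\leq2$ if $r=3$. Given $g$ and $k\geq k_r$, take the largest $t$ with $g_t\leq g$ and $k(t)\leq k-k_r$. If there is none, put $g_t=k(t)=d_t=0$ and omit $f^t$ below. In either case
$$2k(t)\geq\min\{2k,\tau g\}-O(1),\qquad(r+1)d_t=(r-2)g_t-2k(t)+O(1).$$

By Proposition \ref{kill}(1), we can make $f^t$ regular at the cost of raising $d_t$ by $O(1)$. Take its disjoint union with the map of genus $g-g_t$ from Proposition \ref{fixed}, and join the two by Proposition \ref{moves}(b). Then attach $k-k_r-k(t)$ horizontal lines. We obtain a regular unramified map with connected source, of type $(g,k,d')$, where
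$$(r+1)d'\leq(r-2)g-\min\{2k,\tau g\}+O(1).$$
Proposition \ref{embed} gives the required component for all $d\geq d'+6r$. So it exists whenever
\begin{equation}\label{eq:final}
(r+1)d-(r-2)g+\min\{2k,\tau g\}
\end{equation}
exceeds a suitable constant. For $r\geq4$, the quantity (\ref{eq:final}) equals $e+O(1)$. For $r=3$ and $e\geq0$ it is at least $e/2$, since $4d-g+2k\geq e$ and $4d-(1-\tau)g\geq2d\geq e/2$.
\end{proof}

The proof of Theorem 2 follows Farkas' idea of attaching rational normal curves along a fibre of the pencil [Fa]. Working in $Y$ lets us use $r+3$ points of the fibre as well as $r+2$.

\begin{proof}[Proof of Theorem 2]
Put $s=g-d+r\geq1$. The upper bound on $-\rho$ is equivalent to $2g\geq(r+2)s+r$. Start with a rational normal curve and a general pencil of degree $r+3$ on it. This is a regular map with $g=s=0$. Its general fibre is in linearly general position, and this open condition survives operations (b) and (c) of Proposition \ref{moves}. So we can always pass a rational normal curve through $r+2$ or $r+3$ points of a general fibre.

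Operation (b) raises $(g,s)$ by $(1,0)$. Operation (c) raises it by $(r+1,1)$ when $j=r+2$, and by $(r+2,2)$ when $j=r+3$. First apply (c) with $j=r+2$ and a general rational normal curve if $s$ is odd, or apply (b) if $s$ is even. Then apply (c) with $j=r+3$ exactly $\lfloor s/2\rfloor$ times. We reach the required $s$, with genus at most $((r+2)s+r)/2\leq g$. Finally use (b) to reach genus $g$, and (d) to reach degree $k$.

After the first operation the image in $\PP^r$ is an irreducible nondegenerate curve of degree greater than $r$. So the image cycle in $\PP^r$ is reduced at every stage, and $f_2$ stays birational onto its image.
\end{proof}

\section{Non-existence of regular components}

\begin{proof}[Proof of Theorem 3(1)]
By Proposition \ref{moves}(d) we may assume that $k\geq r+2$. By Proposition \ref{kill}(2), there is a map of type $(g,k,d')$, with $d'=d+2rk$, whose general fibre $x_1,\ldots,x_k\in\PP^r$ is in linearly general position. The product
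$$\prod_{|I|=r+1}\det(x_i)_{i\in I}^2$$
is a nonzero section of a power of the norm of $L$ on $\PP^1$, of degree $2\binom{k-1}rd'$.

At a ramification point of $f_1$ of index $\nu$, there are $\binom\nu2$ pairs of branches, each agreeing to order $1/\nu$ in the base parameter. Each pair belongs to $\binom{k-2}{r-1}$ sets $I$. A determinant is divisible by the Vandermonde product of the local parameters of the branches that meet. So this point contributes at least $(\nu-1)\binom{k-2}{r-1}$ zeros. The Hurwitz formula gives
$$(2g+2k-2)\binom{k-2}{r-1}\leq2\binom{k-1}rd',$$
that is, $r(g+k-1)\leq(k-1)d'$. This is the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem 3(2)]
Let $(r,a)=(3,4)$ or $(5,2)$, and let $W=H^0(\OO_{\PP^r}(a))$, which has dimension $k_r+r-1$. Let $f$ be regular with connected source, $k\leq k_r$ and $e\leq c$. Below, ``bounded'' means bounded in terms of $c$. Since $\chi\geq0$ and $e\leq c$, after discarding finitely many pairs we may assume that $g$ and $d$ are both large. Then
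\begin{equation}\label{eq:e}
e=rk-\dim\Aut(Y)+(r-2)\deg f_{1*}L^a,\qquad\deg f_{1*}L^a=ad-g-k+1,
\end{equation}
and $ad-g$ is bounded.

\smallskip
\noindent\textbf{Claim.} Suppose that $f_1$ factors through a smooth curve $C'$ of bounded genus. Let $G\neq0$ be a form of degree $j$ on $\PP^r$, with coefficients in $H^0(C',P)$ for a line bundle $P$ of bounded degree. If $G$ vanishes on $C$, then $j\geq a$.

\smallskip
Replacing $G$ by derivatives, we may assume that some first partial derivative does not vanish on $C$. Then $dG$ is a nonzero map $N\to L^j\otimes P$, where $N$ is the normal sheaf of $C\to C'\times\PP^r$. The sheaf $N$ has bounded colength in $N_f$, so $h^1(N)$ is bounded. Hence $h^1(L^j\otimes P)$ is bounded, and $jd\geq g-O(1)=ad-O(1)$. This proves the claim.

Consider the maps $f'$ of Proposition \ref{kill}(2). For them, $W\otimes\OO\to f'_{1*}L'^a$ is generically surjective. Its kernel is a nonzero subbundle of a trivial bundle, with degree bounded below. So their images lie on divisors of bidegree $(b,a)$, with $b$ bounded. Passing to the limit, $f(C)$ lies on such a divisor too. By the claim, this divisor is generically smooth along $f(C)$. We get a nonzero map $N_f\to L^a\otimes f_1^*\OO(b)$, and so $H^1(L^a\otimes f_1^*\OO(b))=0$. Since $\deg f_{1*}L^a$ is bounded, all summands of $f_{1*}L^a$ have bounded degree. The same then holds for
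$$\mathcal K=\ker\{W\otimes\OO_{\PP^1}\to f_{1*}L^a\}.$$

We show that $\rk\mathcal K<r$. Suppose otherwise, and let $I$ be the image of the map $N_f\to f_1^*\mathcal K^\vee\otimes L^a$ given by differentiation. If $\rk I=r$, then $f(C)$ is a component of an intersection of $r$ divisors of bounded bidegree. By B\'ezout's theorem $d$ would be bounded. So $\rk I<r$, and the annihilator $\mathcal K'\subseteq f_1^*\mathcal K$ of $I$ is nonzero.

Since $H^1(I)=0$, we have $\deg(I\otimes L^{-a})\geq(g-1-ad)\rk I$. Hence $\deg\mathcal K'$ is bounded below. The kernel of a general projection of $\mathcal K'\subseteq W\otimes\OO_C$ to a trivial bundle of rank $\rk\mathcal K'-1$ is a line subbundle of degree at least $\deg\mathcal K'$. It defines a map $\vartheta:C\to\PP(W)$ of bounded degree, such that the hypersurface $\vartheta(z)$ is singular at $f_2(z)$ for all $z\in C$. The normalization $C'$ of the image of $(f_1,\vartheta)$ has bounded genus. A nonzero partial derivative of the tautological form over $C'$ now contradicts the claim.

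Thus $k_r+r-1-k\leq\rk\mathcal K\leq r-1$. So $k=k_r$, and $f_{1*}L^a$ is generically generated by $W$. In particular its degree is nonnegative. By (\ref{eq:e}), $e\geq99-18=81$ if $r=3$, and $e\geq85-38=47$ if $r=5$.
\end{proof}

\noindent\textbf{Remark.} For $r=4$ and $6\leq r\leq27$, our results place the least admissible bound on $k$ in Theorem 1 between $r+5$ and $k_r$, but do not determine it. For $r\geq28$ and fixed $k$, they determine the least $\rho$ for which a regular component exists, up to an error independent of $g$, except when $k=r+4$. We do not know whether $e\geq0$ suffices for the existence of a regular component when $r\geq4$ and $k$ is large.

\end{document}
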